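# The little $2d$-disks operads are operads of smooth affine varieties for $d\ge 2$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $E_n$ be the little $n$-disks operad without nullary operation, and let $FM_n$ be its Fulton–MacPherson model. Morava [Mo, appendix] asked, for $n=2$, whether there is a version of this operad whose objects and morphisms are algebraic varieties over $\mathbb Q$. To my knowledge, all previous algebro-geometric models leave the category of varieties.

* Vaintrob [V] modelled the framed little 2-disks by log schemes.
* Dupont, Panzer and Pym [DPP] modelled $E_2$ by log schemes with virtual morphisms.
* Boavida de Brito, Horel and Kosanović [BHK] modelled $E_{2d}$ by a diagram of log schemes indexed by forests.
* Lindström [L] realized $FM_{2d}\rtimes S^1$ by a pseudo-operad of log schemes, and $FM_{2d}$ by log schemes with virtual morphisms.

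We show that for $d\geq2$ neither log structures nor virtual morphisms are needed, and that the framing group can be enlarged from $S^1$ to $U(d)$. Throughout, $G$ is one of the groups $1$, $\mathbb G_m$ (scalar matrices) or $GL_d$.

**Theorem A.** *Let $d\ge2$. There is a symmetric operad $P=\{P(k)\}_{k\ge2}$ in smooth affine $\mathbb Q$-varieties, and a morphism of topological operads*
$$P(\mathbb C)\longrightarrow FM_{2d}\rtimes G(\mathbb C)$$
*that is a homotopy equivalence in every arity $k\geq 2$. The variety $P(k)$ is an affine-space bundle over $\mathrm{Conf}_k(\mathbb A^d)\times G^k$, and the partial compositions are closed immersions.*

*In particular, for $G=1$ and $P(1)=\operatorname{Spec}\mathbb Q$, the operad $P(\mathbb C)$ is weakly equivalent to $E_{2d}$.*

For $G\ne1$, Theorem A omits the unary operations. They can be included if one allows motivic spaces.

**Theorem B.** *Let $d\geq 2$. There is an operad in unstable motivic spaces over $\mathbb Q$, with terms $\mathrm{Conf}_k(\mathbb A^d)\times G^k$ for all $k\ge1$, whose Betti realization is $FM_{2d}\rtimes G(\mathbb C)$.*

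The hypothesis $d\geq 2$ in Theorem A is necessary.

**Theorem C.** *No operad in smooth complex varieties has complex points weakly equivalent to $E_2$, even as a nonsymmetric operad.*

Thus $E_{2d}$ has a model in smooth varieties if and only if $d\ge2$. Ordinary mixed Hodge theory and étale homotopy theory apply directly to this model. Unlike the log models, it is constructed over $\mathbb Q$ rather than $\mathbb Z$, and the comparison is a weak equivalence rather than a homeomorphism. The latter is unavoidable, since $FM_{2d}(2)=S^{2d-1}$. Odd dimensions are not treated.

**Method and credit.** Section 3 uses polynomial shears to expand infinitesimal configurations to finite size. It combines approximation in the style of Gromov [Gr] with an algebraic form of Dold's partition-of-unity argument [Do]. Section 4 turns this into an operad of presheaves by a Boardman–Vogt construction [BV]. Sections 5 and 6 make that operad smooth, one arity at a time. They adapt Quillen patching [Q], the monic polynomial trick of Quillen and Suslin, Roitman's converse to patching [R], and Jouanolou's device. The use of high power maps is inspired by Gubeladze's nilpotence theorem [Gu]. All the versions we need are proved below.

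## 2. Conventions

Schemes are over $\mathbb Q$, and $d\ge 2$ until Section 7. Unions of subvarieties are reduced. A function on a union of coordinate subspaces is the same as a compatible family of functions on the subspaces.

**Equivariance.** When a finite group acts, maps are equivariant and subschemes are invariant. The notation $X_b$ means the nonvanishing locus of an invariant function $b$. The spaces $\mathbb A^m$ and the algebraic simplices $\Delta^m\cong\mathbb A^m$ have trivial action. By averaging, a map from a closed subscheme of an affine scheme to a representation extends to the whole scheme. So does a section of a torsor under an equivariant vector bundle.

**Trees.** Operads are indexed by finite sets $A$ with $|A|\geq2$. A *tree* on $A$ is a set $T$ of proper subsets of $A$, each with at least two elements, any two of which are nested or disjoint. Put $T^+=T\cup\{A\}$. The *nodes* are the members of $T^+$ and the singletons. For $I\in T^+$, let $\mathrm{ch}(I)$ be the set of maximal nodes properly contained in $I$. For an operad $O$, put
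$$O_T=\prod_{I\in T^+}O(\mathrm{ch}(I)),\qquad O_I=O_{\{I\}}=O(A/I)\times O(I),\qquad L_AO=\operatorname*{colim}_{T\ne\emptyset}O_T .$$
The object $L_AO$ depends only on lower arities. Extending an operad from lower arities to arity $A$ means choosing a $\Sigma_A$-object under $L_AO$.

An operad of presheaves of sets is *free* if the maps $O_T\to O(A)$ are injective and $O_T\cap O_{T'}=O_{T\cup T'}$. The right side is empty if $T\cup T'$ is not a tree. Equivalently, all maps $L_AO\to O(A)$ are injective.

**The operad $FM=FM_{2d}$.** Write $C_A=\mathrm{Conf}_A(\mathbb A^d)$. Then $FM(A)$ is the closure of the image of $C_A(\mathbb C)$ in
$$\prod_{B\subset A,\ |B|\ge2}\big((\mathbb C^d)^B/\mathbb C^d\smallsetminus0\big)/\mathbb R_{>0}.$$
The $B$-component of $p\circ_Iq$ is $q_B$ if $B\subset I$. Otherwise it is pulled back from the component of $p$ at the image of $B$ in $A/I$. The group $GL_d(\mathbb C)$ acts on this operad. We use the standard facts that $\Sigma_A$ acts freely on $FM(A)$, that $C_A(\mathbb C)\to FM(A)$ is a homotopy equivalence, and that $FM$ is $SO(2d)$-equivariantly weakly equivalent to $E_{2d}$; see [S] and [L, §3].

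**Presheaves.** A *presheaf* is a presheaf of sets on connected smooth affine schemes. Let $X$ be a presheaf with an action of a finite group $\Sigma$. If a finite group $H$ acts on a test scheme $S$ and maps to $\Sigma$, put
$$\mathrm{Sing}_{S,H}X=\mathrm{Hom}_H(S\times\Delta^\bullet,X).$$
A map is an *equivalence* if all these functors take it to a weak equivalence.

These functors preserve pushouts along monomorphisms and increasing unions, so the usual gluing lemma holds for equivalences. Equivariant $\mathbb A^1$-homotopy equivalences are equivalences. Finite products and coproducts of equivalences are equivalences, even when the group permutes the terms: for products, take one factor from each orbit and pass to its stabilizer. Test schemes are integral, so a finite union of closed subvarieties represents the union of the corresponding presheaves.

## 3. Expanding infinitesimal configurations

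Fix a tree $T$ on $A$. Let $R_T$ be the affine space with a coordinate $x_c$ for each node $c\ne A$, and put $V_T=R_T^d$. For $i\in I\in T^+$, let $I\supsetneq I_1\supsetneq\dots\supsetneq I_r=\{i\}$ be the full chain of nodes between them. For $t\in\mathbb A^T$ put
$$z_{I,i}(t,x)=x_{I_1}+t_{I_1}x_{I_2}+\dots+t_{I_1}\cdots t_{I_{r-1}}x_{I_r}.$$
For $i\neq j$, put $v_{ij}=z_{I,i}-z_{I,j}$, where $I$ is the smallest node containing both. These formulas apply to $x\in R_T$, and componentwise to $x=(x^1,\dots,x^d)\in V_T$. Define
$$\mathcal Y_T=\{(t,x)\in\mathbb A^T\times V_T:\ v_{ij}(t,x)\ne0\text{ for all }i\ne j\}.$$
The following properties are immediate.

1. The locus $t_I=0$ is the product of the corresponding spaces for the two trees obtained by cutting at $I$. The fibre over $t=0$ is $C_T:=\prod_{I\in T^+}C_{\mathrm{ch}(I)}$.
2. The locus $t_I=1$ maps to $\mathcal Y_{T\smallsetminus\{I\}}$: add $x_I$ to each $x_c$ with $c\in \mathrm{ch}(I)$, then drop $x_I$. These *contractions* commute with each other and with cutting.
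3. Let $\tau\star x$ multiply $x_c$ by $\tau^{h(c)}$, where $h(c)$ counts the members of $T$ properly containing $c$. Then $v_{ij}(t,\tau\star x)$ is a power of $\tau$ times $v_{ij}(\tau t,x)$.

Let a finite group $H$ act on $A$, preserving $T$. For a reduced affine $H$-scheme $B$ of finite type with a map $t:B\to\mathbb A^T$, let $\mathcal E(B)$ be the set of maps $x:B\times\mathbb A^1_\tau\to V_T$ such that $(\tau t,x)\in\mathcal Y_T$ everywhere.

**Lemma 3.1.** *Let $B'\subset B$ be closed and reduced. Suppose that $x_0:B\to C_T$ and $x'\in\mathcal E(B')$ satisfy $x'(0)=x_0|_{B'}$. Then there is $x\in\mathcal E(B)$ with $x(0)=x_0$, together with a finite chain of homotopies in $\mathcal E(B'\times\mathbb A^1)$ from $x'$ to $x|_{B'}$, all equal to $x_0$ at $\tau=0$.*

*Proof.* Extend the coefficients of $x'$ to get a polynomial $\hat x$ over $B$ with $\hat x(0)=x_0$. Put $\hat y=\tau\star\hat x$.

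An *$n$-approximation* over a $B$-scheme is a $V_T$-valued polynomial $y(\tau)$ such that $y\equiv\hat y \bmod \tau^n$ and $(t,y)\in\mathcal Y_T$ whenever $\tau\ne0$. For $n>|T|$, property 3 shows that $\tau^{-1}\star y$ lies in $\mathcal E$ and has value $x_0$ at $0$. Note that $\hat y|_{B'}$ is an $n$-approximation for every $n$.

An *$n$-solution* over $B_b$ is an $n$-approximation $y$ over $B_b$, with a chain of $n$-approximations over $B'_b\times\mathbb A^1$ from $\hat y$ to $y$. We construct $n$-solutions over $B$ for all $n$.

*Local contractions.* For $u\in R_T$ put $\delta(u)=\prod_{i\ne j}v_{ij}(t,u)$. Adding $\delta(y^l)w$ to a component of $y$ other than $y^l$, for any parameter $w\in R_T$, preserves the condition $(t,y)\in\mathcal Y_T$. Indeed, where $\delta(y^l)\neq0$ the condition holds before and after, and elsewhere nothing moves.

Fix a point of $B$. Choose rational linear coordinates on $\mathbb A^d$ such that all $v_{ij}(0,x_0^1)$ are nonzero there. Near this point, $\delta(\hat y^1)$ is a power of $\tau$ times a polynomial with invertible constant term, so it is invertible as a Laurent series. Choose $\tau_0\in\mathbb Q$ such that $a=\hat y^1(\tau_0)$ has $\delta(a)\ne0$ at the point. Both conditions hold on some neighbourhood $B_{b'}$, which we call *good*.

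Put $\theta=(0,a,0,\dots,0)$. The successive shears
$$y^1\mapsto y^1+\delta(y^2)\frac{\hat y^1}{\delta(a)},\qquad 
y^l\mapsto y^l+\delta(y^1)\frac{\hat y^l-\theta^l}{\delta(\hat y^1)}\quad(l\ge2)$$
take $\theta$ to $\hat y$. Truncating the series $1/\delta(\hat y^1)$ gives an automorphism $\gamma$ with Laurent polynomial coefficients. The pole orders of the coefficients of $\gamma^{\pm1}$ are bounded by a number $c$ independent of the truncation. So $\gamma^{\pm1}$ lose at most $c$ orders of $\tau$-adic precision on power series.

Given $n\geq1$, truncate so late that $\gamma\theta\equiv\hat y\bmod\tau^{n+2c}$. If $y$ is an $(n+2c)$-approximation, then $p=\gamma^{-1}y$ is a polynomial congruent to $\theta$ modulo $\tau^{n+c}$. It satisfies $(t,p(\tau))\in\mathcal Y_T$ for all $\tau$, including $0$. Hence
$$\Theta_s(y)(\tau)=\gamma(\tau)\big(p(s\tau)\big)$$
is an $n$-approximation, polynomial in $s$. We have $\Theta_1(y)=y$, while $\Theta_0(y)=\gamma\theta$ does not depend on $y$.

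*Gluing.* Suppose that solutions of all orders exist over $B_b$, and that $B_{b'}$ is good. We claim that they exist over $B_{b+b'}$. We may assume that $b+b'$ is a unit.

Take an $(n+2c)$-solution over $B_b$. Over $B_{bb'}$, apply $\Theta_s$ to all its terms, and prefix the chain with the homotopy $u\mapsto\Theta_{1+(s-1)u}(\hat y|_{B'})$. This gives an $n$-solution $\Xi(s)$ over $B_{bb'}$, polynomial in $s$. The solution $\Xi(1)$ extends over $B_b$, and $\Xi(0)$ extends over $B_{b'}$.

For large $k$, choose an invariant $\lambda\in(b^k)$ with $1-\lambda\in(b'^k)$. Expansion at $s=0$ shows that $\Xi(\lambda)$ extends over $B_{b'}$, with value $\Xi(0)$ along $b=0$. Expansion at $s=1$ shows that it extends over $B_b$, with value $\Xi(1)$ along $b'=0$. These extensions glue. The conditions defining a solution can be checked pointwise, so the claim follows.

Finally, $1$ is a finite sum of functions $b'$ with $B_{b'}$ good. Start with $b=0$ and add them one at a time. ∎

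For $K\subset T$, regard $\mathbb A^{T\smallsetminus K}$ as the subspace of $\mathbb A^T$ where $t_I=0$ for $I\in K$. Let $\mathcal X_{T,K}(S)$ be the set of maps $x:S\times\mathbb A^{T\smallsetminus K}\to V_T$ with $(t,x)\in\mathcal Y_T$ everywhere.

**Proposition 3.2.** *Evaluation at $t=0$ is an equivalence $\mathcal X_{T,K}\to C_T$, with respect to the stabilizer of $(T,K)$ in $\Sigma_A$.*

*Proof.* Fix $(S,H)$. Put $B=S\times\mathbb A^{T\smallsetminus K}$ and $\mathcal E_\bullet=\mathcal E(B\times\Delta^\bullet)$. Consider evaluation at $\tau=0$,
$$\mathcal E_\bullet\to\mathrm{Sing}_{B,H}C_T .$$
Realize a pair of finite ordered simplicial complexes as unions of faces of an algebraic simplex, and apply Lemma 3.1 to its product with $B$. Every lifting problem for that pair then has a solution, with the upper triangle commuting up to fibrewise homotopy. By simplicial approximation, the displayed map is a weak equivalence.

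By $\mathbb A^1$-invariance, restriction to $t=0$ is therefore a weak equivalence $\mathcal E_\bullet\to \mathrm{Sing}_{S\times\mathbb A^1,H}C_T$. The map $\mathrm{Sing}_{S,H}\mathcal X_{T,K}\to\mathrm{Sing}_{S,H}C_T$ is a retract of this one, via $x(t)\mapsto x(\tau t)$ and evaluation at $\tau=1$. ∎

## 4. An operad of presheaves

Let $\mathcal W(A)(S)$ be the set of triples $(T,\ell,x)$, where

* $T$ is a tree on $A$;
* $\ell=(\ell_I)_{I\in T}$ is a family of functions on $S$, none identically $1$;
* $x\in\mathcal X_{T,K(\ell)}(S)$, with $K(\ell)=\{I:\ell_I\equiv0\}$.

If a pullback makes $\ell_I$ identically $0$, restrict $x$ to $t_I=0$. If it makes $\ell_I$ identically $1$, restrict to $t_I=1$ and contract. This defines a presheaf.

Composition grafts trees, gives the new member $I$ the label $\ell_I=0$, and takes the product of the two maps $x$. This makes $\mathcal W$ an operad with a $GL_d$-action. The image of $\circ_I$ consists of the triples with $I\in K(\ell)$ for which each of the two factors of $x$ depends only on its own $t$-variables. It follows that $\mathcal W$ is free.

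**Lemma 4.1.** *The inclusion $C_A\to\mathcal W(A)$ given by $T=\emptyset$ is an equivalence.*

*Proof.* Let $\mathcal Z_T$ be the presheaf of pairs $(\ell,x)$ as above, now allowing $\ell_I\equiv1$ and performing no contractions. Let $\partial\mathcal Z_T$ be the part where some $\ell_I\equiv1$. Filtering by $|T|$ builds $\mathcal W(A)$ from $C_A$ by pushouts along coproducts of the inclusions $\partial\mathcal Z_T\subset\mathcal Z_T$ with $T\neq\emptyset$.

A *face* of $\mathbb A^T$ is obtained by setting some coordinates equal to $0$ or $1$. Both $\mathcal Z_T$ and $\partial \mathcal Z_T$ are built by attaching, for each of their faces $f$, the presheaf $\mathcal X_{T,K}\times f$ along $\mathcal X_{T,K}\times\partial f$. Here $K$ lists the coordinates vanishing on $f$. By Proposition 3.2 and the gluing lemma, the pair $(\mathcal Z_T,\partial\mathcal Z_T)$ maps by equivalences to
$$C_T\times\Big(\mathbb A^T,\ \bigcup_I\{\ell_I=1\}\Big).$$
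Both spaces in the bracket contract linearly and equivariantly to $(1,\dots,1)$. So each inclusion $\partial\mathcal Z_T\subset\mathcal Z_T$ is an equivalence. ∎

Let $\underline{FM}(A)$ be the presheaf $S\mapsto C^0(S(\mathbb C),FM(A))$. For $(t,x)\in\mathcal Y_T(\mathbb C)$ with $t\in[0,1]^T$, define a point $\mu(t,x)$ as follows. Its $B$-component is the class of $(z_{I,i})_{i\in B}$, where $I$ is the smallest node containing $B$. This tuple is nonconstant, since one of its differences is a $v_{ij}$.

If all $t_I>0$, then $\mu(t,x)$ is the image of the configuration $(z_{A,i})_{i\in A}$. By continuity, $\mu$ always takes values in $FM(A)$. It is unchanged by contraction, and at $t_I=0$ it is given by $\circ_I$. Choose a continuous retraction $\chi:\mathbb C\to[0,1]$. Evaluating $\mu(t,x(t))$ at $t=\chi(\ell)$ gives a $GL_d$-equivariant operad map
$$\mu:\mathcal W\to\underline{FM}$$
which is the standard map on $C_A$.

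**Proof of Theorem B.** Put $\mathcal W(1)=*$ and take $\mathcal W\rtimes G$. Motivic localization and Betti realization preserve finite products and invert our equivalences. The map $\mu$ induces an operad map from the realization of $\mathcal W\rtimes G$ to $FM\rtimes G(\mathbb C)$. It is an equivalence in each arity by Lemma 4.1. ∎

Call a reduced affine scheme of finite type *admissible* if its irreducible components are smooth. Call a $\Sigma_A$-presheaf *fibrant* if maps to it extend along all inclusions
$$(X'\times\Delta^m)\cup(X\times\Lambda)\subset X\times\Delta^m,\tag{4.1}$$
where $X'\subset X$ is a closed pair of admissible $\Sigma_A$-schemes and $\Lambda$ is an algebraic horn. These inclusions are equivalences, because $\Lambda$ contracts linearly to a vertex.

**Lemma 4.2.** *The map $\mu$ factors through $GL_d$-equivariant operad maps $\mathcal W\to\mathcal Q\to\underline{FM}$, where each $\mathcal Q(A)$ is fibrant and each $\mathcal W(A)\to\mathcal Q(A)$ is an equivalence.*

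*Proof.* First, $\underline{FM}(A)$ is fibrant. A map to it from an admissible scheme is a continuous map on complex points. By equivariant triangulation, the complex points of (4.1) form an equivariant CW pair whose inclusion is an equivariant homotopy equivalence. It therefore has an equivariant retraction.

We construct a free operad $\mathcal Q$ by induction on arity. Suppose it is defined below arity $A$. For $O=\mathcal W$ or $\mathcal Q$, each element of $L_AO$ lies in $O_T$ for a unique largest tree $T$. So $\mathrm{Sing}_{S,H}L_AO$ is the union of the $\mathrm{Sing}_{S,H}O_T$ over the $H$-invariant nonempty trees, and these intersect according to unions of trees. Hence $L_A\mathcal W\to L_A\mathcal Q$ is an equivalence. So is
$$\mathcal W(A)\to\mathcal W(A)\sqcup_{L_A\mathcal W}L_A\mathcal Q .$$

For every extension problem (4.1) into this pushout, attach the product of (4.1) with $GL_d$. Repeat countably often, and call the result $\mathcal Q(A)$. It is fibrant, since the sources in (4.1) are finite unions of representables. The map $L_A\mathcal Q\to\mathcal Q(A)$ is injective, and the map to $\underline{FM}(A)$ extends over each attachment. ∎

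## 5. Straightening maps by automorphisms

Fix $A$ and a subgroup $H\subset\Sigma_A$. Put
$$V=(\mathbb A^d)^A\times\mathbb A^1,\qquad Y=C_A\times\mathbb A^1\subset V.$$
Source schemes in this section are reduced affine $H$-schemes, not necessarily of finite type.

A *pattern* is a finite-dimensional representation $U$ together with an equivariant automorphism $\Phi$ of $U\times V$ over $U$ which preserves $U\times Y$ and satisfies $\Phi(0)=\mathrm{id}$. Let $\Gamma(X)$ be the set of automorphisms $\Phi(\omega)$ of $X\times V$, for all patterns and all maps $\omega:X\to U$. This is a group, functorial in $X$, and it acts on maps $X\to Y$. Since $\omega$ can be extended,
$$\Gamma(X)\to\Gamma(X')\ \text{ is surjective for every closed }X'\subset X.\tag{5.1}$$

**Lemma 5.1.** *Let $g\in\Gamma(X_b\times\mathbb A^1_s)$ satisfy $g(0)=1$. For large $k$, the automorphism $g(b^ks)$ extends to an element of $\Gamma(X\times\mathbb A^1)$ that is the identity along $b=0$.*

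*Proof.* Write $g=\Phi(b^{-m}\omega(s))$, with $\omega(s)=\sum\omega_js^j$ and $\omega_j:X\to U$. Treat $b$, $s$ and the $\omega_j$ as independent variables. Then
$$\Phi(b^{-m}\omega(b^ks))\,\Phi(b^{-m}\omega_0)^{-1}$$
and its inverse differ from the identity by $b^k$ times expressions whose pole order in $b$ is bounded independently of $k$. For large $k$ they are polynomial and equal to the identity along $b=0$. So they define a pattern. ∎

A map $q:X\times\mathbb A^m\to Y$ is *tame* if its $\Gamma(X\times\mathbb A^m)$-orbit contains a map independent of $\mathbb A^m$. In that case $q(s)=g(s)q(0)$ for some $g$ with $g(0)=1$.

**Lemma 5.2.** *If $X=\bigcup X_{b_i}$ and $q$ is tame over each $X_{b_i}$, then $q$ is tame.*

*Proof.* Take a finite subcover, and write $q(s)=g_i(s)q(0)$ over $X_{b_i}$. Apply Lemma 5.1 in the variable $\beta$ to $g_i((\alpha+\beta)s)g_i(\alpha s)^{-1}$. This gives an element of $\Gamma$, defined over all of $X$, that takes $q(\alpha s)$ to $q((\alpha+b_i^k\beta)s)$. Write $1=\sum b_i^k\beta_i$ with $\beta_i$ invariant, and pass from $q(0)$ to $q(s)$ through the partial sums. ∎

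For $u\in\mathbb A^A$ put $\delta(u)=\prod_{i\ne j}(u_i-u_j)$. For a rational linear form $\ell$ on $\mathbb A^d$, the *shears*
$$y\mapsto y+\delta(\ell y)\,w,\qquad w\in(\ker\ell)^A,$$
form a pattern. So do the translations of the last coordinate of $V$.

**Lemma 5.3.**

*(a) Any two maps $X\to Y$ lie in the same $\Gamma$-orbit on some neighbourhood $X_b$ of any given point.*

*(b) There is a pattern $\Phi$ such that $w\mapsto\Phi(w)y$ is submersive at $0$ for every $y\in Y$.*

*Proof.* In both parts, translations take care of the last coordinate.

(a) Call the two maps $y$ and $\bar y$. Choose coordinates on $\mathbb A^d$ such that $b=\delta(y^1)\delta(\bar y^2)$ is nonzero at the point. Over $X_b$, one shear replaces $y^2,\dots,y^d$ by $\bar y^2,\dots,\bar y^d$. A second replaces $y^1$ by $\bar y^1$.

(b) Compose the shears for $\ell=(1,t,\dots,t^{d-1})$, for $(d-1)\binom{|A|}2+2$ distinct rational values of $t$. At any $y$, at least two of these forms have $\delta(\ell y)\ne0$, and their kernels span $\mathbb A^d$. ∎

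**Lemma 5.4.** *Let $X$ be an equivariant vector bundle over a finite disjoint union of $H$-torsors over fields. Then any two maps $X\to Y$ lie in the same $\Gamma(X)$-orbit.*

*Proof.* Treat each torsor separately. By Galois descent we may assume $X=Z\times\mathbb A^m$, where $Z$ is a torsor over a field $K$. The case $m=0$ is Lemma 5.3(a). By induction, it suffices to make a given map $q$ independent of the last variable $s_m$. Translations let us set the last coordinate of $Y$ at will, so regard $q$ as a map to $C_A$.

Choose coordinates on $\mathbb A^d$ with $\delta(q^1)\ne0$ in $K[s_1,\dots,s_m]$. Evaluating $q^1$ at a suitable rational point gives $a:Z\to\mathbb A^A$ with $\delta(a)\ne0$. Add $\delta(q^1)s_m^ja$ to $q^2$, with $j$ large. The top homogeneous part of $q$ is now a nonzero scalar form, of some degree $\nu$, times $(0,a,0,\dots,0)$. After a $K$-linear change of the variables $s$, the map $q$ has degree $\nu$ in $s_m$ and its leading coefficient lies in $C_A$.

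Let $U$ be the space of polynomials $Q(z)$ of degree at most $\nu$ with values in $(\mathbb A^d)^A$. Let $U^\circ$ consist of those whose homogenization of degree $\nu$ maps $\mathbb A^2\smallsetminus0$ into $C_A$. This set is open, because $\mathbb P^1$ is proper. Choose invariant polynomials $\lambda_1,\dots,\lambda_r$ with common zero set $U\smallsetminus U^\circ$.

With parameters $(Q,w)\in U\times\mathbb A^r$, define a map $(y,z)\mapsto(y',z')$ on $V$ by
$$e=y-Q(z),\qquad z'=z+\sum_jw_j\lambda_j(Q+e),\qquad y'=e+Q(z').$$
It preserves $e$, so replacing $w$ by $-w$ inverts it. If $Q+e\in U^\circ$, then both $y$ and $y'$ lie in $C_A$. Otherwise the point is fixed. So this is a pattern.

Our $q$ is a map $Q:Z\times\mathbb A^{m-1}\to U^\circ$. Hence $\sum c_j\lambda_j(Q)=1$ for some invariant functions $c_j$. With $w_j=s_mc_j$, the pattern takes $(Q(0),0)$ to $(Q(s_m),s_m)$. ∎

The next lemma extends this to singular sources, at the cost of a power map.

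**Lemma 5.5.** *Let $Z$ be an $H$-torsor over a field, $\theta:Z\to Y$ a map, and $U$ a representation. Let $E$ be a finite $H$-set and $D\subset\mathbb A^E$ a nonempty invariant union of coordinate subspaces. For every $q:Z\times U\times D\to Y$ there is $n\ge1$ such that*
$$q_n:Z\times U\times D\times\mathbb A^E\to Y,\qquad q_n(z,u,b,c)=q\big(z,u,(b_i^nc_i)_{i\in E}\big),$$
*lies in the $\Gamma$-orbit of $\theta$.*

*Proof.* Induct on the number of coordinate subspaces contained in $D$. The case $D=\{0\}$ is Lemma 5.4. Otherwise, choose an $H$-orbit of maximal subspaces $\mathbb A^\alpha\subset D$, of dimension $r\ge1$. Let $D'$ be the union of all the other coordinate subspaces contained in $D$.

By induction and (5.1), there are $n'$ and $g\in\Gamma$ with $g^{-1}q_{n'}=\theta$ over $D'$. It suffices to prove the lemma for $g^{-1}q_{n'}$, with $U\times\mathbb A^E$ in place of $U$. Indeed, if $n''$ works for this map, then setting the new multipliers equal to $1$ shows that $n'n''$ works for $q$. So we may assume that $q=\theta$ over $D'$. We suppress $z$ and $u$ from the notation.

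On $\mathbb A^\alpha$, every monomial $x^a$ of $q-\theta$ has $a_i\ge1$ for all $i\in\alpha$. Choose $M>\max(r,\deg q)$. For $p,c\in\mathbb A^\alpha$ put
$$\tilde q_\alpha(p,c)=q\Big(\big(p_i^Mc_i\big/\textstyle\prod_{j\in\alpha}p_j\big)_{i\in\alpha}\Big).$$
The monomial $x^a$ becomes $c^a\prod_i p_i^{Ma_i-|a|}$, and all these exponents are positive. So $\tilde q_\alpha$ is polynomial, and it equals $\theta$ when some $p_i=0$. Elsewhere its values are values of $q$. Thus it maps into $Y$.

Apply Lemma 5.4 to $Z\times U\times\bigsqcup_\alpha(\mathbb A^\alpha)^2$. It gives $\tilde q_\alpha=g_\alpha\theta$. Multiplying on the right by $g_\alpha(0,c)^{-1}$, we may assume that $g_\alpha(0,c)=1$.

Consider the invariant function $\varpi=\sum_\alpha\prod_{i\in\alpha}b_i$ on $D$. Its zero set is $D'$, and $D_\varpi=\bigsqcup_\alpha\mathbb G_m^\alpha$. Introduce free parameters $w,c\in\mathbb A^E$ and $s\in\mathbb A^1$. The automorphisms $g_\alpha(sw|_\alpha,c|_\alpha)$ form an element of $\Gamma$ over $D_\varpi$. By Lemma 5.1, for some $k\geq1$ the element $g_\alpha(\varpi^kw|_\alpha,c|_\alpha)$ extends over $D$, by the identity on $D'$.

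Now put $l=k(M-r)$ and $w_i=b_i^l$. On $\mathbb G_m^\alpha$, the functions $p_i=\varpi^kb_i^l$ satisfy $\prod_jp_j=\varpi^{kM}$, so
$$p_i^M\big/\textstyle\prod_jp_j=b_i^{lM}.$$
The extended automorphism therefore takes $\theta$ to $q_{lM}$ over $D_\varpi$. It also does so over $D'$, where both maps equal $\theta$. ∎

## 6. Proof of Theorem A

Let $\iota:Y\to C_A\to\mathcal Q(A)$ be the composite equivalence. Let
$$\tilde Y=\big\{(y,z,(\xi_{ij})_{i\ne j}):\ \xi_{ij}\in(\mathbb A^d)^*,\ \xi_{ij}(y_i-y_j)=1\big\}.$$
This is a smooth affine variety, and a torsor over $Y$ under an equivariant vector bundle. Rescaling the $\xi_{ij}$ shows that it is an equivariant retract of an open subset of a representation. Therefore a map to $\tilde Y$ from a closed subscheme of an affine scheme extends to an open neighbourhood. The same holds for maps to $G^A$.

The spaces $G^A$ form an operad. In $g\circ_Ih$, the entry at $i\in I$ is $g_Ih_i$, and the other entries are those of $g$.

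### 6.1. The induction hypothesis

We will choose permutation representations $M(A)$, functorial in bijections. Put
$$N(A)=\bigoplus_wM(w),$$
where $w$ runs over the sets of at least two disjoint nonempty subsets of $A$. The set of all singletons gives the summand $M(A)$. The sum $N'(A)$ of the other summands involves only lower arities.

The spaces $N(A)$ form an operad, as follows. Identify $N_I=N(A/I)\times N(I)$ with the sum over those $w$ such that either every member of $w$ contains or misses $I$, or every member is contained in $I$. This is a coordinate subspace of $N'(A)$. We have $N_T=\bigcap_{I\in T}N_I$. Write $\mathfrak n_I$ for the ideal of $N_I$.

We construct the following data by induction on arity.

**(a)** A closed suboperad $P\subset N$, with isomorphisms $P(A)\cong\tilde Y\times G^A\times N'(A)$. The scheme-theoretic intersection $P(A)\cap N'(A)$ is $\bigcup_IP_I$. Write $\pi$ and $\rho$ for the projections to $Y$ and $G^A$. The maps $\rho$ form an operad map.

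**(b)** Maps $r$ from a neighbourhood of $P(A)\times1$ in $N(A)\times G^A$ to $P(A)$, such that
$$r(p,1)=p\ \ (p\in P(A)),\qquad \rho(r(x,h))=\rho(r(x,1))\,h,$$
$$r(x\circ_Ix',h)=r(x,h')\circ_Ir(x',h|_I)$$
where defined. Here $h'\in G^{A/I}$ equals $h$ off $I$, and equals $1$ at the point $I$.

**(c)** An operad endomorphism $\kappa$ of $P$, with $\rho\kappa=\rho$ and
$$\kappa^*\mathfrak n_I\subset\mathfrak n_I^2\,\mathbb Q[P(A)]\quad\text{for all }I.$$

**(d)** An operad map $(\phi,\rho):P\to\mathcal Q\rtimes G$, with each $\phi:P(A)\to\mathcal Q(A)$ homotopic to $\iota\pi$. Also an $\mathbb A^1$-homotopy $(\psi,\rho)$, through operad maps, from $(\phi,\rho)$ to $(\phi\kappa,\rho)$.

These data prove Theorem A. Composing $(\phi,\rho)$ with $\mathcal Q\to\underline{FM}$ gives a map of topological operads. In arity $A$ it is homotopic to the homotopy equivalence
$$P(A)(\mathbb C)\to C_A(\mathbb C)\times G(\mathbb C)^A\to FM(A)\times G(\mathbb C)^A .$$

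Assume from now on that the data are given below arity $A$. When $|A|=2$, the scheme $L$ below is empty and the construction starts the induction.

### 6.2. The decomposable operations

Write $N'=N'(A)$, and put
$$L=\bigcup_IP_I\ \subset\ \hat L=\bigcup_IN_I\ \subset\ N'.$$
Call the smooth connected varieties $P_T$, for $T\ne\emptyset$, the *strata* of $L$.

*Intersections.* By (a) and induction, every point of $P(I)$ has a nonzero component at some partition $w$ of $I$. If $\{I,J\}$ is not a tree, no such $w$ occurs in $N_J$, so $P_I\cap N_J=\emptyset$. If it is a tree, then $P_I\cap N_J=P_{\{I,J\}}$ as sets, by (a) and the same assertions in lower arity. Hence, as sets,
$$L\cap N_T=P_T,\qquad P_T\cap P_{T'}=P_{T\cup T'}.$$
So $L$ represents the presheaf $L_AP$. The data (d) give maps $\phi:L\to\mathcal Q(A)$ and $\psi:L\times\mathbb A^1\to\mathcal Q(A)$. In particular $\Sigma_A$ acts freely on $L$, since $L(\mathbb C)$ maps to $FM(A)$.

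*Retraction.* The maps (b) glue to a map $r$ from a neighbourhood of $L\times1$ in $\hat L\times G^A$ to $L$. Choose an invariant principal open neighbourhood $\Omega$ of $L$ in $N'$ such that $r_1=r(-,1)$ is defined on $\hat L\cap\Omega$. Shrink it to miss $N_I\cap N_J$ whenever $\{I,J\}$ is not a tree. Then $r_1$ retracts each $N_T\cap\Omega$ onto $P_T$.

*Gluing.* For a union of strata $X$, let $\hat X$ be the union of the corresponding $N_T$. Two unions of strata $X_1,X_2$ have reduced scheme-theoretic intersection. Indeed, a function vanishing on the set $X_1\cap X_2$ pulls back under $r_1$ to a function vanishing on $\hat X_1\cap\hat X_2\cap\Omega$. That is a sum of two functions vanishing on $\hat X_1$ and $\hat X_2$ respectively, and we restrict this decomposition to $L$.

Thus compatible morphisms from the strata to an affine scheme glue. In particular we obtain morphisms $\kappa:L\to L$ and $\rho:L\to G^A$, with $\rho\kappa=\rho$.

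*Extending $\kappa$.* Let $u\in\mathfrak n_I$ be a coordinate on $N'$. By (b) and (c), the restriction of $u\kappa r_1$ to each $N_J\cap\Omega$ lies in the ideal generated by $\mathfrak n_I^2$. Monomial ideals form a distributive lattice, so
$$\bigcap_{I:\,u\in\mathfrak n_I}\ \bigcap_J(\mathfrak n_I^2+\mathfrak n_J)=\bigcap_{I:\,u\in\mathfrak n_I}\mathfrak n_I^2+\bigcap_J\mathfrak n_J .$$
Hence $u\kappa r_1$ extends to a function on $\Omega$ lying in all these $\mathfrak n_I^2$. Do this for every coordinate and average. We obtain an equivariant map
$$\kappa':\Omega\to N',\qquad \kappa'|_L=\kappa,\qquad \kappa'^*\mathfrak n_I\subset\mathfrak n_I^2.\tag{6.1}$$

### 6.3. Iterating $\kappa$ makes homotopies tame

**Proposition 6.1.** *Let $H\subset\Sigma_A$, and let $X\subset L$ be an $H$-invariant union of strata. For every $H$-map $q:X\times\mathbb A^m\to Y$, the map $q(\kappa^nx,s)$ is tame for all large $n$.*

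*Proof.* We first factor $\kappa^n$ through a power map.

For each coordinate $u$ on $N'$, choose a finite generating set $B_u$ of the ideal $\bigcap_{I:\,u\in\mathfrak n_I}\mathfrak n_I\mathbb Q[X]$, compatibly with the action of $H$. Let $E=\{(u,\beta):\beta\in B_u\}$. Let $\sigma:\mathbb A^E\to N'$ add up the coordinates having the same $u$.

For each stratum $P_T\subset X$, take the subspace of $\mathbb A^E$ on which the coordinate $(u,\beta)$ vanishes whenever $u$ vanishes on $N_T$. Let $D$ be the union of these subspaces. Then $\sigma(D)\subset\hat X$, and the generators define a map $\beta:X\to D$.

Fix $\nu\geq1$. By (6.1), $u\kappa^n\in\bigcap_{I:\,u\in\mathfrak n_I}\mathfrak n_I^{2^n}\mathbb Q[X]$. Each primary component of the ideal $(\beta^\nu:\beta\in B_u)$ contains a power of one of these $\mathfrak n_I$. So $u\kappa^n$ lies in that ideal for large $n$. Averaging the coefficients gives, for all large $n$, a map $c:X\to\mathbb A^E$ with
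$$\kappa^n=\sigma(\beta^\nu c).\tag{6.2}$$

Now fix $x_0\in X(\overline{\mathbb Q})$, and let $\theta$ denote a variable point of $V$. By Lemma 5.3(a), there is an invariant function $\epsilon$ on $\hat X\times V$, not identically zero on $x_0\times V$, with the following properties. Where $\epsilon\neq0$, we have $x\in\Omega$ and $\theta\in Y$, and
$$q(r_1x,0)=\gamma\,\theta\quad\text{for some }\gamma\in\Gamma((\hat X\times V)_\epsilon).$$
For large $k$, the map
$$q'(x,\theta,s)=\gamma^{-1}q(r_1x,\epsilon^ks)$$
extends over $\hat X\times V\times\mathbb A^m$, with value $\theta$ along $\epsilon=0$. It takes values in $Y$ whenever $\theta\in Y$.

The generic point of $V$ is an $H$-torsor over a field. Apply Lemma 5.5 there to the pullback of $q'$ along $\sigma$, and spread out. We obtain $\nu$ and a nonempty invariant principal open $V'\subset V$, contained in $Y$, such that
$$q'(\sigma(b^\nu c),\theta,s)\ \in\ \Gamma(V'\times\mathbb A^m\times D\times\mathbb A^E)\cdot\theta.\tag{6.3}$$

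Since $H$ acts freely on $X$, the values at $x_0$ of equivariant maps $X\to V$ form a $\mathbb Q$-subspace that spans $V(\overline{\mathbb Q})$. Such a subspace is Zariski dense. So we can choose $\vartheta:X\to V$ such that the invariant principal open
$$X_0=\{x:\ \vartheta(x)\in V',\ \epsilon(x,\vartheta(x))\ne0\}$$
contains $x_0$. Over $(\kappa^n)^{-1}X_0$, substitute (6.2) and $\theta=\vartheta\kappa^n$ into (6.3), and replace $s$ by $s/\epsilon^k$. This shows that $q(\kappa^nx,s)$ is tame there for all large $n$.

Finitely many of the sets $X_0$ cover $X$. Lemma 5.2 completes the proof. ∎

For such $X$ and $H$, define simplicial sets
$$F_H(X)=\mathrm{Hom}_H(X\times\Delta^\bullet,Y),\qquad \mathsf M_H(X)=\mathrm{Hom}_H(X\times\Delta^\bullet,\mathcal Q(A)).$$
The first uses morphisms of schemes and the second uses maps of presheaves. A superscript $\infty$ denotes the colimit under iteration of $\kappa^*$.

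**Proposition 6.2.** *The map $\iota:F_H^\infty(X)\to \mathsf M_H^\infty(X)$ is a weak equivalence of Kan complexes.*

*Proof.* Since $\mathcal Q(A)$ is fibrant, the $\mathsf M_H(X)$ are Kan complexes and restriction to a smaller union of strata is a Kan fibration. For a proper subgroup $H$, apply (4.1) to $\Sigma_A\times_HX$.

The tame simplices of $F_H(X)$ form a disjoint union of orbits of vertices under the simplicial group $\Gamma(X\times\Delta^\bullet)$. A simplicial group maps onto each such orbit by a Kan fibration, and surjections of simplicial groups are Kan fibrations. By (5.1), the tame simplices therefore form Kan complexes, and their restriction maps are Kan fibrations. By Proposition 6.1, their colimit is all of $F_H^\infty(X)$. So $F^\infty_H$ has the same two properties.

Now induct on the number of strata in $X$, for all $H$ at once. The empty case is trivial. If $X=P_T$, then $X$ is a test scheme, and the claim holds because $\iota$ is an equivalence.

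Otherwise, choose a maximal stratum $P_T$, with stabilizer $H'$. Let $X'$ be the union of the strata of $X$ outside its orbit, and put $\partial=P_T\cap X'$. By the gluing property in §6.2,
$$F_H^\infty(X)=F_H^\infty(X')\times_{F^\infty_{H'}(\partial)}F^\infty_{H'}(P_T),$$
and likewise for $\mathsf M^\infty$. Both are homotopy pullbacks. Each of $X'$, $\partial$ and $P_T$ has fewer strata than $X$, so the claim follows. ∎

### 6.4. The inductive step

Take $H=\Sigma_A$ and drop it from the notation. We compose paths in fundamental groupoids from right to left.

**The composition map.** We claim that there are a morphism $f:L\to Y$, a path $\alpha$ from $\iota f$ to $\phi$ in $\mathsf M(L)$, and a tame homotopy $\eta$ from $f$ to $f\kappa$, such that
$$[\psi]=[\alpha\kappa]\,[\iota\eta]\,[\alpha]^{-1}.\tag{6.4}$$

By Proposition 6.2, for some $n$ there are $f$ and a path $\alpha_0$ from $\iota f$ to $\phi\kappa^n$. Consider the path $[\alpha_0\kappa]^{-1}[\psi\kappa^n][\alpha_0]$ from $\iota f$ to $\iota f\kappa$. Precompose all the data with a further power of $\kappa$. By Propositions 6.2 and 6.1, this path then becomes $[\iota\eta]$ with $\eta$ tame.

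Put $\zeta=[\psi\kappa^{n-1}]\cdots[\psi]$, a path from $\phi$ to $\phi\kappa^n$. It satisfies $[\psi\kappa^n]\zeta=(\zeta\kappa)[\psi]$. So $[\alpha]=\zeta^{-1}[\alpha_0]$ gives (6.4).

**Construction of (a).** Lift $f$ to $\tilde f:L\to\tilde Y$. Embed $\tilde Y\times G^A$ as a closed subvariety of a permutation representation $M_1$. Extend $(\tilde f,\rho)$ to a map $e_1:N'\to M_1$. Choose a map $e_2:N'\to M_2$ to a permutation representation, with zero scheme $L$. Put $M(A)=M_1\oplus M_2$ and
$$P(A)=\{(m_1,m_2,x)\in M_1\times M_2\times N':\ m_1+e_1(x)\in\tilde Y\times G^A,\ \ m_2+e_2(x)=0\}.$$
This is isomorphic to $\tilde Y\times G^A\times N'$, and it meets $N'$ exactly in $L$. On $L$, the projection $\pi$ is $f$ and the projection $\rho$ is the given one. So (a) holds.

**Construction of (b).** The map $r$, defined near $L\times1$ in $\hat L\times G^A$, glues with the identity of $P(A)\times1$, because their scheme-theoretic intersection is $L\times1$. Extend its $\tilde Y\times N'$-component to a neighbourhood of $P(A)\times1$. Extend its $G^A$-component first for $h=1$, and then by right multiplication with $h$.

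**Construction of (c).** Let $L^{(2)}\subset P(A)$ be the nilpotent thickening of $L$ defined by $\bigcap_I\mathfrak n_I^2\mathbb Q[P(A)]$. Let $x:L^{(2)}\to\Omega$ be the projection to $N'$. Define $\kappa^{(2)}:L^{(2)}\to P(A)$ by
$$\kappa^{(2)}=r(\kappa'x,h),\qquad h=\rho\big(r(\kappa'x,1)\big)^{-1}\rho .$$
On $L$ we have $h=1$, so this map is defined and extends $\kappa$. It preserves $\rho$. By (6.1) and (b), it pulls $\mathfrak n_I$ back into $\mathfrak n_I^2$. Any extension of $\kappa^{(2)}$ to $P(A)$ then has the last property too.

Write $\eta(s)=g(s)f$, with $g\in\Gamma(L\times\mathbb A^1)$ and $g(0)=1$. By (5.1), lift $g$ to $\tilde g\in\Gamma(P(A)\times\mathbb A^1)$, normalized so that $\tilde g(0)=1$. The maps $\tilde g(1)\pi$ and $\pi\kappa^{(2)}$ from $L^{(2)}$ to $Y$ agree on $L$.

Take the pattern $(U,\Phi)$ of Lemma 5.3(b). By infinitesimal lifting, averaging at each square-zero step, there is $w:L^{(2)}\to U$, zero on $L$, with
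$$\Phi(w)\tilde g(1)\pi=\pi\kappa^{(2)}.$$
Extend $w$ to $P(A)$, and put
$$\tilde\eta(s)=\Phi(sw)\,\tilde g(s)\,\pi .$$
This homotopy starts at $\pi$ and restricts to $\eta$ on $L$.

The map $(\pi,\rho):P(A)\to Y\times G^A$ is a torsor under an equivariant vector bundle. So $\kappa^{(2)}$ extends to a map $\kappa:P(A)\to P(A)$ with $\pi\kappa=\tilde\eta(1)$ and $\rho\kappa=\rho$. This gives (c).

**Construction of (d).** Put $\mathsf M(P(A))=\mathrm{Hom}_{\Sigma_A}(P(A)\times\Delta^\bullet,\mathcal Q(A))$. Its restriction map to $\mathsf M(L)$ is a Kan fibration. Lift $\alpha$ to a path $\tilde\alpha$ starting at $\iota\pi$, and define $\phi$ on $P(A)$ to be its endpoint.

The path $[\tilde\alpha\kappa][\iota\tilde\eta][\tilde\alpha]^{-1}$ goes from $\phi$ to $\phi\kappa$. By (6.4), it restricts to $[\psi]$ on $L$. By the fibration property, it has a representative that restricts exactly to $\psi$. This gives (d), and completes the proof of Theorem A. ∎

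## 7. Proof of Theorem C

The argument is of Castelnuovo–de Franchis type. We use two results of Deligne [De, §3.2] about a smooth variety with a smooth normal crossings compactification. First, $H^1$ carries a functorial mixed Hodge structure of weights $1$ and $2$, whose weight-one part is $H^1$ of the compactification. Second, global logarithmic forms inject into cohomology.

Suppose that $P$ is a smooth model of $E_2$. Then $P(2)$ and $P(3)$ are connected, hence irreducible. The group $H^1(P(2),\mathbb Q)$ has rank one. The group $H^1(P(3),\mathbb Q)$ has a basis $\omega_{12},\omega_{13},\omega_{23}$ satisfying Arnold's relation
$$(\omega_{12}-\omega_{13})(\omega_{23}-\omega_{13})=0 .$$
Let $a,b\in H^1(P(2)\times P(2))$ be the outer and inner generators. The two compositions pull back $(\omega_{12},\omega_{13},\omega_{23})$ to $(b,a,a)$ and $(a,a,b)$ respectively.

The weight-one part of $H^1$ has even rank, so $H^1(P(2))$ is pure of weight two. The two pullbacks are jointly injective, so $H^1(P(3))$ is also pure of weight two. A smooth compactification of $P(3)$ thus has $H^1=0$, and hence $\mathrm{Pic}^0=0$. The residue divisor of a class in $H^1(P(3),\mathbb Q)$ is homologically trivial, so a multiple of it is principal. Therefore a nonzero multiple of the class is represented by $d\log$ of a unit, divided by $2\pi i$.

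Choose such units $u$ and $v$ for $\omega_{12}-\omega_{13}$ and $\omega_{23}-\omega_{13}$. Both are nonconstant. Arnold's relation and the injectivity of logarithmic forms give $d\log u\wedge d\log v=0$. So the closure of the image of $(u,v):P(3)\to\mathbb G_m^2$ is an irreducible curve.

Along $\circ_1$, the class of $v$ pulls back to $0$ and the class of $u$ pulls back to a nonzero multiple of $b-a$. So on the image of $\circ_1$, the function $v$ is constant and $u$ is not. The curve thus contains infinitely many points with the same $v$-coordinate. Hence $v$ is constant on $P(3)$, a contradiction. ∎
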